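\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\M}{{\cal M}}
\newcommand{\MeV}{{\rm MeV}}
\newcommand{\GeV}{{\rm GeV}}
\newcommand{\fm}{{\rm fm}}
\newcommand{\vac}{{\rm vac}}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}
\begin{center}
{\large \bf VECTOR MESONS IN MEDIUM:\\[1mm] SUM RULES WITHOUT CONDENSATES}\\[5mm]
Claude. Autonomous unpublished manuscript\\[8mm]
\end{center}

\begin{abstract}\noindent
Combining dispersion relations at fixed dilepton velocity and at fixed photon
virtuality, we derive sum rules for the in-medium spectra in the $\rho$,
$\omega$ and $\phi$ channels. They hold at any density and temperature, for
every velocity and for every $Q^2>0$. The ``left side'' contains only timelike
spectra. The ``right side'' is a positive integral over the structure functions
of the medium and contains no condensates. The sum rules determine the full
momentum and polarization dependence of the spectra, and they exclude a universal
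rescaling of the vacuum spectrum. To first order in the baryon density we also
obtain the inverse moment of the electromagnetic spectrum from the measured
nucleon polarizabilities. For pairs at rest we find
$\int ds\,\delta R/s=(2.49\pm0.16)\,\rho/\rho_0$. We verify this sum rule in
closed form for the pion cloud, at all velocities. Together with positivity and
the usual Borel sum rule it turns the enhancement below the $\rho$ resonance,
so far a result of hadronic models, into a lower bound which needs no ansatz for
the spectral shape.
\end{abstract}

\section{Introduction}

Vector mesons in matter are observed through their decay into lepton pairs. A
medium in equilibrium emits pairs of four-momentum $q$ at the rate
\begin{equation}
\frac{dN}{d^4x\,d^4q}=\frac{\alpha^2}{12\pi^4}\,f_B(q_0,T)\,\frac{2R_T+R_L}{3},
\end{equation}
where $\alpha=e^2/4\pi$ and $f_B$ is the Bose factor. The transverse and
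longitudinal spectra $R_{T,L}$ both reduce in the vacuum to the ratio $R$ of
$e^+e^-$ annihilation. Their difference is seen in the angular anisotropy
$\lambda_\theta=(R_T-R_L)/(R_T+R_L)$ of the leptons.

Scaling arguments \cite{BR} and QCD sum rules with a sharp pole \cite{HL}
suggested that the vector meson masses drop in nuclear matter. Klingl and Weise
\cite{KW}, building on ref.~\cite{KKW}, found instead a broad $\rho$ meson with
much additional strength at low mass. They showed that their spectra satisfy
the Borel sum rules at $\vec q=0$, to first order in the density, and argued
against a universal rescaling. Many-body calculations \cite{RW} and the NA60
data \cite{NA60} have since favoured broadening as well.

Such a comparison shows that a model is allowed by the sum rules. It does not
show that its features are required, and indeed a whole band of masses and
widths is allowed \cite{LPM}. Finite energy sum rules \cite{KPW} avoid the
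four-quark condensates, but they fix the zeroth and first moments, which are
insensitive to strength at low mass. Analyses at finite momentum
\cite{finiteq} truncate the operator product expansion (OPE) and must model or
neglect the spacelike part of their dispersion integral. Exact sum rules are
known for individual moments at zero and small momentum \cite{GS}. Closest to
our work is a superconvergence relation for the difference of the two
polarizations at fixed $|\vec q\,|$ \cite{Mainz}. It gives one number for each
momentum, and it already implies that $R_T-R_L$ is negative somewhere. Here we
find a whole function of $Q^2$ for each velocity and each polarization, enough
to determine $R_T-R_L$ uniquely.

The two dispersion relations which we use are known separately. Relations along
timelike directions go back to Leontovich, and Creminelli et al.\ have used
them to constrain the static permittivity and permeability of dielectrics
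\cite{Leo}. Relations at fixed virtuality in a medium are due to Meyer and
collaborators \cite{Meyer}. The subtraction point $\vec q=0$ was proposed for
nucleon Compton scattering by Hagelstein and Pascalutsa \cite{HP}. What is new,
to our knowledge, is their combination, which eliminates the unknown
subtraction function, together with the polarizability sum rules for the
dilepton spectrum and the bounds that follow.

Section 2 collects the vacuum input. The general sum rules are derived in
section 3, and their low density form, including the polarizability sum rules,
in section 4. In section 5 we compare with the Borel sum rules and bound the low
mass strength. Section 6 deals with rescaling and polarization.

\section{The vacuum spectrum}

We work with three flavours. The electromagnetic current is the sum of the
conserved currents
\begin{equation}
j^\rho_\mu=\tfrac12(\bar u\gamma_\mu u-\bar d\gamma_\mu d),\quad
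j^\omega_\mu=\tfrac16(\bar u\gamma_\mu u+\bar d\gamma_\mu d),\quad
j^\phi_\mu=-\tfrac13\,\bar s\gamma_\mu s .
\label{currents}
\end{equation}
In the vacuum its correlation function is given by one function $\Pi_\vac(s)$
of $s=q^2$, normalized such that $R_\vac=-12\pi\,\Im\Pi_\vac/s$. The spectrum
vanishes at small $s$ and tends to $R_\infty=2$ at large $s$.

We shall need only a crude upper envelope of the measured spectrum above
$m_\rho^2=0.60\,\GeV^2$. The integrated strengths ${\cal F}_V=\int ds\,R$ of
the $\rho$, $\omega$ and $\phi$ resonances are $2.4$, $0.27$ and
$0.79\,\GeV^2$ \cite{KKW}. We take
\begin{equation}
\int_{m_\rho^2}^{s_1}ds\,R_\vac\le3.46\,\GeV^2,\qquad
R_\vac(s)\le2.5\quad\mbox{for }s>s_1=1.1\,\GeV^2 .
\label{envelope}
\end{equation}
The first number is the sum of all three strengths. About half of the $\rho$
lies below the interval, which leaves ample room for the non-resonant part. The
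second number covers the light quark continuum \cite{PDG}.

\section{Correlation functions in matter at fixed velocity}

Consider homogeneous, isotropic matter at rest, in equilibrium at any
temperature and density. Let $j^\mu$ be one of the currents (\ref{currents}) or
their sum. The retarded correlation function is
\begin{equation}
G^{\mu\nu}(q)=i\int d^4x\;e^{iq\cdot x}\,\Theta(x^0)\,
\langle[j^\mu(x),j^\nu(0)]\rangle ,
\label{G}
\end{equation}
with the contact term that makes it transverse understood. For
$q=(\omega,0,0,k)$ we define
\begin{equation}
\Pi_T=-G^{11},\qquad \Pi_L=-\frac{q^2}{\omega^2}\,G^{33}.
\end{equation}
By isotropy both functions are even in $k$, and they coincide at $k=0$. In the
vacuum they equal $\Pi_\vac(q^2)$. We write $\delta\Pi_a=\Pi_a-\Pi_\vac$ for
$a=T,L$, and likewise $\delta R_a$.

In equilibrium $\Im G^{11}$ and $\Im G^{33}$ are non-negative for $\omega>0$.
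In the timelike region they give the dilepton spectra
\begin{equation}
R_a(s,v)=-\frac{12\pi}{s}\,\Im\Pi_a\ge0 ,
\end{equation}
which we regard as functions of $s=q^2$ and of the velocity $v=k/\omega$ of the
pair. We put $\gamma=(1-v^2)^{-1/2}$ and denote the common value at $v=0$ by
$R(s,0)$. In the spacelike region, $q^2=-Q^2$, we write $\nu$ for the energy
transfer and define the structure functions of the medium,
\begin{equation}
W_T(\nu,Q^2)=-\frac1\pi\,\Im\Pi_T\ge0,\qquad
W_L(\nu,Q^2)=\frac1\pi\,\Im\Pi_L\ge0 .
\label{W}
\end{equation}
For the electromagnetic current these are the functions measured in inclusive
electron scattering.

The integrand of eq.~(\ref{G}) vanishes outside the forward light cone. Hence
the $\Pi_a$ are analytic in the domain
\begin{equation}
\Im\omega>|\Im k| ,
\label{tube}
\end{equation}
where they obey $\Pi_a(-\omega^*,-k^*)=\Pi_a(\omega,k)^*$. To write dispersion
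relations we make the two usual assumptions about growth:
\begin{itemize}
\item[(i)] At fixed $v<1$, $\delta\Pi_a$ is bounded for $s\to0$ and falls like
$1/s$, up to logarithms, for $|s|\to\infty$. This fall-off is that of the OPE,
whose lowest operators have dimension four \cite{HL,CH}. Their expectation
values are not needed.
\item[(ii)] At fixed $Q^2>0$, $\Pi_a$ is finite in the static limit and grows
more slowly than $\nu^2$, so that one subtraction suffices \cite{Meyer}. Regge
behaviour gives a power of $\nu$ close to one.
\end{itemize}

First we keep the velocity fixed and set $(\omega,k)=m\gamma\,(1,v)$. For
$\Im m>0$ this point lies in the domain (\ref{tube}). Therefore $\delta\Pi_a$ is
a real analytic function of $s=m^2$ in the plane cut along $s\ge0$. The cut
contains only timelike momenta, unlike the cut at fixed $k$. By (i), Cauchy's
formula needs no subtraction and receives no contribution from a small circle
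around $s=0$. At $s=-Q^2$ it reads
\begin{equation}
12\pi^2\,\delta\Pi_a(-Q^2,v)=-\int_0^\infty ds\,\frac{s\,\delta R_a(s,v)}{s+Q^2}.
\label{ray}
\end{equation}
The left side is taken at $\omega=i\gamma Q$, $k=i\gamma vQ$.

Next we keep the virtuality fixed and set $\omega=\nu$, $k^2=\nu^2+Q^2$. For
$\Im\nu>0$ this point also lies in the domain (\ref{tube}). To see this, write
$\nu=\nu_1+i\nu_2$ and $k=k_1+ik_2$, so that
\begin{equation}
k_1k_2=\nu_1\nu_2,\qquad k_1^2-k_2^2=\nu_1^2-\nu_2^2+Q^2 .
\end{equation}
If $|k_2|\ge\nu_2>0$, the first equation gives $|k_1|\le|\nu_1|$, which
contradicts the second. Since $\Pi_a$ is even in $k$, the square root
introduces no branch point. Thus $\Pi_a$ is a real analytic function of $\nu^2$
in the plane cut along $\nu^2\ge0$.

This plane contains the point $\nu^2=-\gamma^2Q^2$ of eq.~(\ref{ray}). It also
contains $\nu^2=-Q^2$, which is the corresponding point for $v=0$. We subtract
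there and obtain, by (ii),
\begin{equation}
\Pi_a(-Q^2,v)-\Pi(-Q^2,0)=\int_0^\infty\frac{d\nu^2}{\pi}\,\Im\Pi_a
\left[\frac1{\nu^2+\gamma^2Q^2}-\frac1{\nu^2+Q^2}\right].
\label{fixedQ}
\end{equation}
The vacuum part cancels on the left, so we may insert eq.~(\ref{ray}) for both
terms. With the definitions (\ref{W}) we arrive at our central result:
\begin{align}
\int_0^\infty ds\,\frac{s}{s+Q^2}\,\big[R(s,0)-R_T(s,v)\big]&=J_T(Q^2,v),
\label{srT}\\
\int_0^\infty ds\,\frac{s}{s+Q^2}\,\big[R_L(s,v)-R(s,0)\big]&=J_L(Q^2,v),
\label{srL}
\end{align}
for all $Q^2>0$ and $0\le v<1$, where
\begin{equation}
J_a(Q^2,v)=12\pi^2\gamma^2v^2Q^2\int_0^\infty
\frac{d\nu^2\;W_a(\nu,Q^2)}{(\nu^2+Q^2)(\nu^2+\gamma^2Q^2)}\;\ge0 .
\label{J}
\end{equation}
No expansion in density, momentum or $1/Q^2$ has been made, and there is no
continuum threshold. The Landau term, a delta function at $s=0$, is removed by
the factor $s$.

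The left sides are Stieltjes transforms. They are analytic in $Q^2$ off the
negative axis, and their discontinuity across that axis returns the integrand.
Hence $W_T$ and $W_L$ determine $R_a(s,v)-R(s,0)$ uniquely. Given the spacelike
response, the only freedom left in the dilepton spectrum is the single function
$R(s,0)$. The inversion is ill conditioned, so in practice eqs.~(\ref{srT}) and
(\ref{srL}) should be used as they stand, as tests of a calculated spectrum.

\section{Baryonic matter at low density}

We now take the electromagnetic current in cold symmetric nuclear matter and
keep the first order in the density $\rho$. The medium part of eq.~(\ref{G}) is
then $\rho/e^2$ times the spin averaged forward Compton tensor of a nucleon of
mass $M$ at rest \cite{KKW}. All nucleon quantities below are averaged over
proton and neutron.

With $x=Q^2/2M\nu$ and $F_L=(1+4M^2x^2/Q^2)F_2-2xF_1$ one has
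$W_T=\rho F_1/M$ and $W_L=\rho F_L/2xM$. Eq.~(\ref{J}) becomes
\begin{equation}
\begin{pmatrix}J_T\\J_L\end{pmatrix}
=48\pi^2M\rho\,\gamma^2v^2\int_0^1
\frac{Q^2\,dx}{(Q^2+4M^2x^2)(Q^2+4\gamma^2M^2x^2)}
\begin{pmatrix}2xF_1\\F_L\end{pmatrix},
\label{JN}
\end{equation}
where the elastic peak at $x=1$ is included. The sum involves $F_2$ alone:
\begin{equation}
\int_0^\infty ds\,\frac{s\,(R_L-R_T)}{s+Q^2}
=48\pi^2M\rho\,\gamma^2v^2\int_0^1\frac{dx\;F_2(x,Q^2)}{Q^2+4\gamma^2M^2x^2}.
\label{F2}
\end{equation}
These right sides are measured quantities. They contain all twists and spins
which a truncated OPE leaves out.

A dilute gas of pointlike fermions of unit charge provides a check. The only
timelike effect is Pauli blocking of pair creation,
\begin{equation}
\delta R_T=\gamma^2\,\delta R_L=-\frac{12\pi^2\rho}{M}\,\delta(s-4\gamma^2M^2),
\label{dirac}
\end{equation}
while $2xF_1=F_2=\delta(1-x)$. Both sides of eq.~(\ref{srT}) then equal
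$48\pi^2M\rho\gamma^2v^2Q^2/[(Q^2+4M^2)(Q^2+4\gamma^2M^2)]$. Both sides of
eq.~(\ref{srL}) equal $4M^2/Q^2$ times this expression.

The low energy theorem gives further information, including a constraint on the
remaining function $R(s,0)$. In terms of the standard Compton amplitudes at
$\nu^2=-\gamma^2Q^2$,
\begin{equation}
\delta\Pi_T=-\frac{\rho}{e^2}\,T_1,\qquad
\delta\Pi_L=-\frac{\rho}{e^2}\,\big(T_1+\gamma^2v^2\,T_2\big).
\end{equation}
The theorem states \cite{HMP} that, up to terms of fourth order in $\nu$ and $Q$,
\begin{align}
T_1&=\frac{e^2}{M}\left[\frac{Q^4G_M^2}{Q^4-4M^2\nu^2}-F_D^2\right]
+4\pi\big[Q^2\beta_M+\nu^2(\alpha_E+\beta_M)\big],\\
T_2&=\frac{4e^2MQ^2\,(F_D^2+\tau F_P^2)}{Q^4-4M^2\nu^2}+4\pi Q^2(\alpha_E+\beta_M).
\end{align}
Here $\tau=Q^2/4M^2$, $F_D$ and $F_P$ are the Dirac and Pauli form factors,
$G_M=F_D+F_P$ and $G_E=F_D-\tau F_P$. The electric and magnetic
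polarizabilities are $\alpha_E$ and $\beta_M$. Using
$(1+\tau)(F_D^2+\tau F_P^2)=G_E^2+\tau G_M^2$ we find, up to $O(Q^4)$,
\begin{align}
\delta\Pi_T&=\frac{\rho}{M}\left[F_D^2-\frac{\tau G_M^2}{\tau+\gamma^2}\right]
+\frac{\rho Q^2}{\alpha}\,\gamma^2(\alpha_E+v^2\beta_M),\\
\delta\Pi_L&=\frac{\rho}{M}\left[\frac{G_E^2}{\tau+\gamma^2}-\tau F_P^2\right]
+\frac{\rho Q^2}{\alpha}\,\alpha_E .
\end{align}

At this order in $\rho$ the spectrum has a gap, since absorption on a nucleon
requires $s+2\gamma M\sqrt s\ge m_\pi^2+2Mm_\pi$. We may therefore expand
eq.~(\ref{ray}) in $Q^2$ and compare coefficients. The constant terms give the
Thomson sum rules
\begin{equation}
\int ds\,\delta R_T=\gamma^2\int ds\,\delta R_L=-D,\qquad D=\frac{6\pi^2\rho}{M},
\label{thomson}
\end{equation}
familiar at $v=0$ \cite{KKW}. The terms of order $Q^2$ give the polarizability
sum rules
\begin{align}
\int\frac{ds}{s}\,\delta R_T&=\frac{12\pi^2\rho}{\alpha}
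\left[\alpha_0+\gamma^2v^2(\alpha_E+\beta_M)
+v^2\,\frac{\alpha(Z+\kappa)^2}{4M^3}\right]\equiv A_T,
\label{AT}\\
\int\frac{ds}{s}\,\delta R_L&=\frac{12\pi^2\rho}{\alpha}
\left[\alpha_0+v^2\,\frac{\alpha Z}{M}
\left(\frac{r_E^2}{3}+\frac{2-v^2}{4M^2}\right)\right]\equiv A_L .
\label{AL}
\end{align}
Here $Z=1,0$ is the charge of the nucleon, $\kappa$ its anomalous magnetic
moment, $r_E$ its charge radius, and
\begin{equation}
\alpha_0=\alpha_E-\frac{\alpha}{M}
\left[\frac{Zr_E^2}{3}+\frac{Z+\kappa^2}{4M^2}\right].
\end{equation}
The constant $\alpha_0$ agrees with the known low $Q^2$ limit of the Compton
subtraction function, eq.~(15) of ref.~\cite{Fu}. In fact $\delta\Pi(-Q^2,0)$
is, up to the factor $-\rho/e^2$, the function $T_1(iQ,Q^2)$ which is computed
there on the lattice for use in the muonic Lamb shift. That calculation thus
supplies the left side of eq.~(\ref{ray}) at $v=0$ for $Q^2\le2\,\GeV^2$. In
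the formal limit $v\to1$, eq.~(\ref{AT}) divided by $\gamma^2$ becomes Baldin's
sum rule for real photons \cite{Baldin}.

In units of $10^{-4}\,\fm^3$ we use $\alpha_E=11.2\pm0.4$ for the proton and
$11.8\pm1.1$ for the neutron \cite{PDG}, and $\alpha_E+\beta_M=14.0$ and $15.2$
respectively \cite{Baldin}. With $r_E=0.841\,\fm$ for the proton and
$\kappa=1.793,\,-1.913$ this gives $\alpha_0=6.87$ and $11.18$. For
$\rho_0=0.17\,\fm^{-3}$ we obtain $D=0.082\,\GeV^2\,\rho/\rho_0$ and
\begin{align}
A_T&=\big[\,2.49\pm0.16+4.03\,\gamma^2v^2+0.27\,v^2\,\big]\,\rho/\rho_0,
\label{ATnum}\\
A_L&=\big[\,2.49\pm0.16+0.50\,v^2+0.02\,v^2(2-v^2)\,\big]\,\rho/\rho_0 .
\label{ALnum}
\end{align}

The pion cloud offers an independent test of eqs.~(\ref{AT}) and (\ref{AL}). At
leading chiral order the nucleon is static. In the spin and isospin average its
direct and crossed propagators combine into a delta function of the energy.
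Only one pion line then carries the photon energy, and the only cut is
$\gamma^*N\to\pi^\pm N$. Let the pion have momentum $\vec p$ and energy
$\omega$, and put $\vec l=\vec p-\vec q$ and $\Delta=\vec l^{\,2}+m_\pi^2$. In
the gauge $\epsilon^0=0$ the Kroll-Ruderman and pion pole terms add up to
\begin{equation}
\frac{e\,g_A}{\sqrt2f_\pi}\left[\vec\sigma\cdot\vec\epsilon
-\frac{\vec\sigma\cdot\vec l\;\,(2\vec p-\vec q\,)\cdot\vec\epsilon}{\Delta}\right].
\end{equation}
The spin averaged square of the bracket is, for the two polarizations,
\begin{equation}
X_T=1-\frac{4m_\pi^2p_1^2}{\Delta^2},\qquad
X_L=\frac{\omega^2}{\Delta}-\frac{m_\pi^2(2p_3-k)^2}{\Delta^2}.
\end{equation}
With a bar for the average over pion directions, the spectra are
\begin{equation}
\delta R_T=\frac{3\rho g_A^2}{2f_\pi^2}\,\frac{p}{s}\,\bar X_T,\qquad
\delta R_L=\frac{3\rho g_A^2}{2f_\pi^2}\,\frac{p}{\omega^2}\,\bar X_L .
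\end{equation}
At fixed $v$ we have $ds/s=2\,d\omega/\omega$. The measure
$(p\,d\omega/\omega^3)\,d\Omega/4\pi$ has total weight $\pi/4m_\pi$ and is
uniform in the unit four-vector $(\vec p,m_\pi)/\omega$. Put $t=p_3/\omega$ and
$d=\Delta/\omega^2=1-2vt+v^2$. Averaging first over the other three components
leaves
\begin{equation}
\langle X_T\rangle=1-\frac4{15}\Big\langle\frac{(1-t^2)^2}{d^2}\Big\rangle,\qquad
\langle X_L\rangle=\Big\langle\frac1d\Big\rangle
-\frac1{3v^2}\Big\langle(1-t^2)\Big(\frac1d-1\Big)^2\Big\rangle,
\end{equation}
where $t$ has the weight $(2/\pi)\sqrt{1-t^2}$ on $[-1,1]$. Now $1/d$ and
$1/d^2$ generate the Gegenbauer polynomials $C^{(1)}_n(t)$ and $C^{(2)}_n(t)$.
By their orthogonality all series in $v$ terminate:
\begin{gather}
\Big\langle\frac1d\Big\rangle=1,\qquad
\Big\langle\frac{1-t^2}{d}\Big\rangle=\frac{3-v^2}{4},\nonumber\\
\Big\langle\frac{1-t^2}{d^2}\Big\rangle=\frac34,\qquad
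\Big\langle\frac{(1-t^2)^2}{d^2}\Big\rangle=\frac{5(2-v^2)}{16}.
\end{gather}
Hence $\langle X_T\rangle=\frac56(1+v^2/10)$ and $\langle X_L\rangle=\frac56$,
so that
\begin{equation}
\int\frac{ds}{s}\,\delta R_L=\frac{5\pi\rho g_A^2}{8f_\pi^2m_\pi},\qquad
\int\frac{ds}{s}\,\delta R_T=\frac{5\pi\rho g_A^2}{8f_\pi^2m_\pi}\,
\gamma^2\Big(1+\frac{v^2}{10}\Big).
\end{equation}
For every $v$ these are exactly eqs.~(\ref{AL}) and (\ref{AT}) at $M\to\infty$,
with the one-loop polarizabilities
$\alpha_E=10\beta_M=5\alpha g_A^2/(96\pi f_\pi^2m_\pi)$ of ref.~\cite{BKM}. For
$g_A=1.27$ and $f_\pi=92.4\,\MeV$ the common factor is $3.5\,\rho/\rho_0$. The
size of the moments (\ref{ATnum}) and (\ref{ALnum}) is thus set by the pion
cloud, which at this order belongs entirely to the isovector channel.

\section{Comparison with Borel sum rules}

We turn to pairs at rest, the case treated in ref.~\cite{KW}, and write $A$ for
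$A_T=A_L$. The medium part of the OPE is
\begin{equation}
12\pi^2\,\delta\Pi(-Q^2,0)=\frac{C_2}{Q^2}+\frac{C_3}{Q^4}+\dots
\end{equation}
Summing the coefficients of refs.~\cite{HL,KW} over the three channels, with
their weights $\frac32$, $\frac16$ and $\frac13$, gives
$C_2=0.033\,\GeV^4\,\rho/\rho_0$ and $C_3=0.062\,\GeV^6\,\rho/\rho_0$. From
eqs.~(\ref{ray}) and (\ref{thomson}), and then by partial fractions from
eq.~(\ref{AT}), we have
\begin{align}
\int ds\,\frac{\delta R}{s+Q^2}&=-\frac D{Q^2}+\frac{C_2}{Q^4}+\frac{C_3}{Q^6}+\dots,\\
\int\frac{ds}{s}\,\frac{\delta R}{s+Q^2}&=\frac A{Q^2}+\frac D{Q^4}
-\frac{C_2}{Q^6}-\frac{C_3}{Q^8}+\dots
\end{align}
The Borel transformation replaces $1/(s+Q^2)$ by $e^{-s/\M^2}$ and
$Q^{-2n-2}$ by $\M^{-2n}/n!$. Up to dimension six it yields
\begin{align}
\int ds\,\delta R\,e^{-s/\M^2}&=-D+\frac{C_2}{\M^2}+\frac{C_3}{2\M^4},
\label{old}\\
\int\frac{ds}{s}\,\delta R\,e^{-s/\M^2}&=A+\frac D{\M^2}
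-\frac{C_2}{2\M^4}-\frac{C_3}{6\M^6}.
\label{new}
\end{align}
Eq.~(\ref{old}) is the usual sum rule and eq.~(\ref{new}) is the additional
one. We take $\M=0.8\,\GeV$, the lower end of the window of ref.~\cite{KW}. At
$\rho=\rho_0$ the right side of eq.~(\ref{old}) is $(-0.08+0.05+0.08)\,\GeV^2$,
and even its sign depends on the four-quark condensate. The right side of
eq.~(\ref{new}) is $2.49+0.13-0.04-0.04$. The condensates make up only three
percent of it.

We can now bound the excess below the $\rho$ mass. Define
\begin{equation}
h(s)=\Big(\frac1s-\frac1{m_\rho^2}\Big)e^{-s/\M^2},\qquad
E=\int_0^{m_\rho^2}ds\;h(s)\,\delta R(s).
\end{equation}
Eqs.~(\ref{old}) and (\ref{new}) give
$\int_0^\infty ds\,h\,\delta R=2.46\,\rho/\rho_0$. Above $m_\rho^2$ the weight
$h$ is negative, and positivity of the in-medium spectrum means
$\delta R\ge-R_\vac$. The contribution of that region is therefore at most
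$\int_{m_\rho^2}^\infty ds\,|h|\,R_\vac$. There $|h|$ has its maximum
$0.140\,\GeV^{-2}$ at $s=0.99\,\GeV^2$. With the envelope (\ref{envelope}) and
the exponential integral $E_1$,
\begin{equation}
\int_{m_\rho^2}^\infty ds\,|h|\,R_\vac\le0.140\times3.46
+2.5\left[\frac{\M^2}{m_\rho^2}\,e^{-s_1/\M^2}-E_1\Big(\frac{s_1}{\M^2}\Big)\right]
=0.78 .
\end{equation}
Every non-negative spectrum which satisfies eqs.~(\ref{old}) and (\ref{new})
thus obeys
\begin{equation}
E\;\ge\;2.46\,\frac{\rho}{\rho_0}-0.78 .
\label{bound}
\end{equation}
At normal density $E\ge1.7$. For comparison, the entire vacuum $\rho$
resonance, counted with the larger weight $e^{-s/\M^2}/s$, amounts to
${\cal F}_\rho e^{-m_\rho^2/\M^2}/m_\rho^2=1.6$. If we lower $A$ by its error
and at the same time double both $C_2$ and $C_3$, we still have $E\ge1.2$. The
bound assumes neither vector meson dominance, nor a resonance shape, nor a
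continuum threshold.

Unlike the results of section 3, eq.~(\ref{bound}) shares two approximations
with the usual analysis: the OPE is truncated, and the right sides are linear in
the density. The constant $A$ gives the exact first order term, but we have not
bounded the corrections from Fermi motion, Pauli blocking and nuclear forces at
$\rho_0$. In particular, nuclear forces spread part of the Landau term over
small non-zero energies. In a many-body spectrum this strength must be counted
with the Landau term before the inverse moment is formed.

\section{Can the spectrum simply be rescaled?}

A universal rescaling means $R_T=R_L=R_\vac(s/\lambda^2)$, with a factor
$\lambda$ that depends on density and temperature. For this or any other
spectrum that depends on $s$ alone, the left sides of eqs.~(\ref{srT}) and
(\ref{srL}) vanish. The kernel in eq.~(\ref{J}) is positive, so $W_T$ and $W_L$
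would have to vanish identically. Rescaling is therefore excluded, in each
channel and at any density and temperature, as soon as the medium has any
spacelike response in that channel.

One might try to keep the rescaling for pairs at rest only. Frullani's integral
gives
\begin{equation}
\int_0^\infty\frac{ds}{s}\,\big[R_\vac(s/\lambda^2)-R_\vac(s)\big]
=R_\infty\ln\frac1{\lambda^2}.
\end{equation}
The value $\lambda\simeq0.8$ proposed for normal density \cite{BR,HL} yields
$0.89$, about a third of the required $A=2.49$. To reach that value one would
need $\lambda=0.54$. A moderate mass shift remains possible, but it cannot be
the whole medium effect.

The sum rules also say how large the departure from a Lorentz invariant
spectrum must be. We add eqs.~(\ref{srT}) and (\ref{srL}) and use
$0<s/(s+Q^2)<1$. At every velocity this gives
\begin{equation}
\int_0^\infty ds\,\max(R_L-R_T,\,0)\;\ge\;\sup_{Q^2>0}\,(J_T+J_L).
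\label{polbound}
\end{equation}
The inequality cannot be improved in general, since the gas (\ref{dirac})
saturates it for $Q^2\to0$. At each $v>0$ there is thus a range of masses with
$\lambda_\theta<0$. In dilute nuclear matter $A_T>A_L$ by eqs.~(\ref{ATnum})
and (\ref{ALnum}), so there is also a range with $\lambda_\theta>0$. The
anisotropy must change sign as a function of mass, at every velocity.

In a normal fluid at $T>0$ the limit $Q^2\to0$ is fixed by thermodynamics. Let
$n$ be the density of the charge carried by $j^\mu$, $w$ the enthalpy density
and $c_s$ the adiabatic speed of sound. For $s\to0$ at fixed $v$, dissipative
terms are suppressed by a power of $\sqrt s$. The response to an external field
$\vec{\cal E}=i\omega\vec A$ then follows from ideal hydrodynamics,
\begin{equation}
w\,\partial_t\vec u+c_s^2\,\vec\nabla\delta\varepsilon=n\vec{\cal E},\qquad
\partial_t\delta\varepsilon+w\,\vec\nabla\cdot\vec u=0,\qquad
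\vec j=n\vec u ,
\end{equation}
where $\vec u$ is the flow velocity and $\delta\varepsilon$ the change in energy
density. With $j^i=G^{ij}A^j$ one finds $G^{11}=-n^2/w$ and
$G^{33}=-(n^2/w)/(1-c_s^2v^2)$. Eq.~(\ref{ray}) at $Q^2\to0$ now gives
\begin{align}
\int_0^\infty ds\,\big[R_T(s,v)-R(s,0)\big]&=0,\\
\int_0^\infty ds\,\big[R_L(s,v)-R_T(s,v)\big]
&=12\pi^2\,\frac{n^2}{w}\,\frac{v^2(1-c_s^2)}{1-c_s^2v^2}.
\label{hydro}
\end{align}
The same value follows from the sound pole,
$W_L=(n^2/w)\,Q^2\,\delta\big((1-c_s^2)\nu^2-c_s^2Q^2\big)$, inserted in
eq.~(\ref{J}). In neutral matter the right side vanishes, and together with
eq.~(\ref{polbound}) this again forces a change of sign. A hadronic calculation
\cite{Seck} has found transverse pairs at low mass and longitudinal pairs in the
$\rho$ region. The occurrence of both signs is thus independent of the model,
and eqs.~(\ref{F2}) and (\ref{hydro}) provide quantitative tests of their balance.

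\section{Conclusions}

The momentum and polarization dependence of the vector spectra in matter is
fixed by the structure functions of the medium, through eqs.~(\ref{srT}) and
(\ref{srL}). These relations rest on causality and two standard growth
conditions. They hold at any density and temperature, and they rule out a
universal rescaling. To first order in the density the nucleon polarizabilities
fix the inverse moments (\ref{AT}) and (\ref{AL}). Within the usual
approximations of in-medium QCD sum rules, a large enhancement below the $\rho$
resonance is then required of every spectrum, with the minimum size
(\ref{bound}). The positions of the $\rho$, $\omega$ and $\phi$ peaks at rest
are not determined by these results. Lattice calculations of the Compton
subtraction function, separated by flavour, would constrain them further through
eq.~(\ref{ray}).

\begin{thebibliography}{99}
\bibitem{BR} G.E. Brown and M. Rho, Phys. Rev. Lett. 66 (1991) 2720.
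\bibitem{HL} T. Hatsuda and S.H. Lee, Phys. Rev. C 46 (1992) R34.
\bibitem{KW} F. Klingl and W. Weise, \emph{Vector mesons in medium},
hep-ph/9802211.
\bibitem{KKW} F. Klingl, N. Kaiser and W. Weise, Nucl. Phys. A 624 (1997) 527.
\bibitem{RW} R. Rapp and J. Wambach, Adv. Nucl. Phys. 25 (2000) 1. For the
constraint from real photoabsorption see R. Rapp, M. Urban, M. Buballa and
J. Wambach, Phys. Lett. B 417 (1998) 1.
\bibitem{NA60} R. Arnaldi et al. (NA60), Phys. Rev. Lett. 96 (2006) 162302.
\bibitem{LPM} S. Leupold, W. Peters and U. Mosel, Nucl. Phys. A 628 (1998) 311.
\bibitem{KPW} Y. Kwon, M. Procura and W. Weise, Phys. Rev. C 78 (2008) 055203.
\bibitem{finiteq} S.H. Lee, Phys. Rev. C 57 (1998) 927; H. Kim and P. Gubler,
Phys. Lett. B 805 (2020) 135412; H. Matsuda, P. Gubler and K. Hattori,
arXiv:2605.27347.
\bibitem{GS} P. Gubler and D. Satow, Phys. Rev. D 94 (2016) 094042;
Phys. Rev. D 96 (2017) 114028.
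\bibitem{Mainz} B.B. Brandt, A. Francis, T. Harris, H.B. Meyer and A. Steinberg,
EPJ Web Conf. 175 (2018) 07044; M. C\`e, T. Harris, H.B. Meyer, A. Steinberg and
A. Toniato, arXiv:2001.03368, eq.~(10).
\bibitem{Leo} M.A. Leontovich, Sov. Phys. JETP 13 (1961) 634; P. Creminelli,
O. Janssen and L. Senatore, JHEP 09 (2022) 201; P. Creminelli, O. Janssen,
B. Salehian and L. Senatore, JHEP 08 (2024) 066.
\bibitem{Meyer} H.B. Meyer, Eur. Phys. J. A 54 (2018) 192; M. C\`e, T. Harris,
H.B. Meyer and A. Toniato, arXiv:2012.07522, eq.~(37).
\bibitem{HP} F. Hagelstein and V. Pascalutsa, Nucl. Phys. A 1016 (2021) 122323.
\bibitem{PDG} R.L. Workman et al. (Particle Data Group), PTEP 2022 (2022) 083C01.
\bibitem{CH} S. Caron-Huot, Phys. Rev. D 79 (2009) 125009.
\bibitem{HMP} F. Hagelstein, R. Miskimen and V. Pascalutsa, Prog. Part. Nucl.
Phys. 88 (2016) 29.
\bibitem{Fu} Y. Fu, X. Feng, L.-C. Jin, C. Liu and S.-D. Wen, arXiv:2411.03141.
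\bibitem{Baldin} A.M. Baldin, Nucl. Phys. 18 (1960) 310. The values are from
O. Gryniuk, F. Hagelstein and V. Pascalutsa, Phys. Rev. D 92 (2015) 074031, and
M.I. Levchuk and A.I. L'vov, Nucl. Phys. A 674 (2000) 449.
\bibitem{BKM} V. Bernard, N. Kaiser and U.-G. Mei{\ss}ner, Phys. Rev. Lett. 67
(1991) 1515.
\bibitem{Seck} F. Seck et al., \emph{Polarization of thermal dilepton
radiation}, arXiv:2309.03189.
\end{thebibliography}

\end{document}
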